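\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\begin{document}

\title[Pointwise fluctuations of multiple ergodic averages]
{Pointwise fluctuation bounds for multiple ergodic averages of non-commuting transformations}
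\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of times that multiple ergodic averages fluctuate at an individual point. For any number of transformations generating a nilpotent group, we show that almost everywhere the first $N$ diagonal averages fluctuate at most $(\log\log N)^{O(1)}$ times. For solvable groups the number can be of order $\log N$. The Furstenberg--Bergelson--Leibman conjecture, which we do not settle, predicts that in the nilpotent case it stays bounded. For cubic averages of arbitrary transformations, and more generally for averages along pairwise independent linear forms, we prove a bound that depends neither on $N$ nor on the system. This gives a variational form of the convergence theorem of Q.~Chu and N.~Frantzikinakis. Both results come from one elementary estimate and use no structure theory.
\end{abstract}

\subjclass[2020]{Primary: 37A30; Secondary: 37A15, 28D05, 42B25.}

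\maketitle

\section{Main results}

This article concerns the behavior at individual points of multiple ergodic averages of transformations that are not assumed to commute. We treat diagonal averages, for which some algebraic hypothesis is needed, and cubic averages, for which none is.

We measure this behavior by counting fluctuations. Given $\cN\subset\N$, complex numbers $a_N$, and $\eps>0$, let
$$
J_\eps(a_N\colon N\in\cN)
$$
be the supremum of all $H\geq 0$ for which $\cN$ contains integers
$$
N_1<N_1'<N_2<N_2'<\cdots<N_H<N_H'
$$
with $|a_{N_j'}-a_{N_j}|>\eps$ for every $j$. A sequence converges exactly when this number is finite for every $\eps>0$.

\subsection{Diagonal averages}
Let $T_1,\ldots,T_\ell$ be invertible measure preserving transformations of a probability space $(X,\X,\mu)$, and let $f_1,\ldots,f_\ell\in L^\infty(\mu)$. The \emph{diagonal averages} are
\begin{equation}\label{E:diag}
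A_N(x):=\frac1N\sum_{n=1}^N f_1(T_1^nx)\cdots f_\ell(T_\ell^nx).
\end{equation}
Like the averages of any bounded sequence, they satisfy $J_\eps(A_n(x)\colon n\leq N)\ll_\eps\log N$ for $N\geq2$.

Nothing better holds in general, as a classical type of example shows (compare \cite{Fu}). Let $T$ be the shift on $\{-1,1\}^\Z$, let $f(x)=x_0$, and let $S=\Pi T\Pi$, where $\Pi$ is coordinatewise multiplication by a fixed sign sequence $\sigma$ with $\sigma_0=1$. Then $f(T^nx)f(S^nx)=\sigma_n$, and $T,S$ generate a metabelian group. V.~Bergelson and A.~Leibman \cite{BL04} showed that divergence occurs for some action of every finitely generated solvable group of exponential growth.

When the transformations generate a nilpotent group, the averages \eqref{E:diag} converge in $L^2(\mu)$. This is due to Bergelson and Leibman \cite{BL02} for $\ell=2$, to B.~Host and B.~Kra \cite{HK05} for powers of one transformation, to T.~Tao \cite{Ta} for commuting transformations, and to M.~Walsh \cite{Wa} in general. That they also converge almost everywhere is the linear case of the Furstenberg--Bergelson--Leibman conjecture \cite{BL02}.

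J.~Bourgain \cite{Bo} proved pointwise convergence for two powers of one transformation, and fluctuation bounds in that case were given in \cite{DOP}. Recent preprints of OpenAI (see \cite{OA}) treat three positive powers of one transformation, and any number of them when the transformation is mixing. Commutative distal systems were handled in \cite{HSY,DS}. The polynomial results of \cite{KMT,KMPWW} require distinct degrees, and the nilpotent result of \cite{IMMS} concerns a single function. For commuting transformations, the norm-variation estimates of \cite{DKST,DDRST} show that the average over $x$ of the number of fluctuations is $O((\log N)^{1-c})$ for some $c>0$.

Our first result improves the trivial bound exponentially, for every nilpotent group and any number of functions.

\begin{theorem}\label{T:nil}
For all $\ell,s\in\N$ there is $C>0$ with the following property. Suppose that $T_1,\ldots,T_\ell$ generate a nilpotent group of step at most $s$, and that $f_1,\ldots,f_\ell$ are bounded by $1$. Then for every finite non-empty $\cN\subset\N$ and all $\eps,\eta\in(0,1/2]$, the averages \eqref{E:diag} satisfy
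\begin{equation}\label{E:niltail}
\mu\Big\{x\colon J_\eps(A_N(x)\colon N\in\cN)>\Big(\frac1\eps\log\frac{|\cN|}{\eta}\Big)^{C}\Big\}\leq\eta.
\end{equation}
Moreover, for almost every $x\in X$ and every $\eps>0$, we have
\begin{equation}\label{E:loglog}
J_\eps(A_n(x)\colon n\leq N)\leq(\log\log N)^{C+1}
\end{equation}
for all sufficiently large $N$.
\end{theorem}

Thus at a typical point the range $1\leq n\leq N$ splits into $(\log\log N)^{O(1)}$ intervals, on each of which $A_n(x)$ is nearly constant. Theorem~\ref{T:nil} falls short of pointwise convergence, which would require a bound independent of $N$. It does contain mean convergence of the averages \eqref{E:diag}; see the proof of Lemma~\ref{L:det}. A version for several parameters is given in Proposition~\ref{P:depth}.

\subsection{Cubic averages}
Let $\psi_1,\ldots,\psi_\ell\colon\Z^d\to\Z$ be linear forms. We call them \emph{pairwise independent} if they are non-zero and no two are proportional. For a tuple $w=(w_1,\ldots,w_\ell)$ of bounded sequences indexed by $\Z$, we consider
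\begin{equation}\label{E:cubic}
B_N^w(x):=\frac1{N^d}\sum_{n\in[N]^d}\prod_{i=1}^\ell w_i(\psi_i(n))\,f_i(T_i^{\psi_i(n)}x).
\end{equation}
The \emph{cubic averages of dimension $d$} arise when all weights equal $1$ and the forms are the $2^d-1$ non-zero forms with coefficients in $\{0,1\}$.

I.~Assani \cite{As} proved that cubic averages converge almost everywhere when the transformations are equal, and for arbitrary transformations when $d=2$. Chu and Frantzikinakis \cite{CF} proved this for arbitrary transformations in every dimension. Their proof uses the structure theorem of \cite{HK05} and gives no bound on the fluctuations. Norm-variation estimates for cubic averages in the commutative setting appear in \cite{DuSk}.

For $s\in\N$, let $\cC_s$ be the set of \emph{correlation sequences}
$$
w(m)=\int g_1(S_1^mz)\cdots g_s(S_s^mz)\,d\nu(z),\qquad m\in\Z,
$$
where $S_1,\ldots,S_s$ are commuting invertible measure preserving transformations of some probability space, and $g_1,\ldots,g_s$ are bounded by $1$. This set contains $e^{2\pi iP(m)}$ for every real polynomial $P$ of degree less than $s$.

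\begin{theorem}\label{T:cubic}
Let $\psi_1,\ldots,\psi_\ell$ be pairwise independent linear forms and let $s\in\N$. There is $C>0$, depending only on the forms and on $s$, such that the following holds. For arbitrary invertible measure preserving transformations $T_1,\ldots,T_\ell$, functions $f_1,\ldots,f_\ell$ bounded by $1$, and $\eps,\eta\in(0,1/2]$, we have
$$
\mu\Big\{x\colon \sup_{w\in\cC_s^\ell}J_\eps(B^w_N(x)\colon N\in\N)>\Big(\frac1\eps\log\frac1\eta\Big)^{C}\Big\}\leq\eta.
$$
\end{theorem}

Write $V^r(a_N)$ for the supremum of $(\sum_j|a_{N_{j+1}}-a_{N_j}|^r)^{1/r}$ over all increasing sequences $(N_j)$ in $\N$.

\begin{corollary}\label{C:var}
In the setting of Theorem~\ref{T:cubic}, let $r>\max(C,1)$ and $1\leq p<\infty$. Then the $L^p(\mu)$ norm of $\sup_{w\in\cC_s^\ell}V^r(B_N^w)$ is bounded by a constant that depends only on the forms and on $s,r,p$. In particular, for almost every $x$ the averages \eqref{E:cubic} converge for all $w\in\cC_s^\ell$.
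\end{corollary}

The case $\ell=d=1$ is a variational Wiener--Wintner theorem that is uniform over all polynomial phases of a given degree. For linear phases a sharper estimate follows from the variation-norm Carleson theorem \cite{OSTTW}. A qualitative Wiener--Wintner theorem for nilsequences is in \cite{HK09}.

Both theorems are deduced from Proposition~\ref{P:key}, which removes one function from an average while keeping a large number of fluctuations. Its proof combines the classical $TT^*$ method for linearized maximal operators with a stopping argument of Calder\'on--Zygmund type. Adding up translates of kernels of selected lengths and comparing different scales is an idea from the proof of the return times theorem in \cite{BFKO}. The induction on families of transformations in Section~\ref{S:diag} adapts Walsh's scheme \cite{Wa}, which is related to Bergelson's PET induction \cite{Be}. The new point is that the reduction can be carried out on a set of small measure $\eta$ at a cost polynomial in $\log(1/\eta)$.

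\subsection{Open problems}
The size of $\cN$ enters the proof of Theorem~\ref{T:nil} only through the union bound \eqref{E:union}.

\begin{problem}
Does \eqref{E:niltail} hold for every nilpotent group with a bound independent of $\cN$?
\end{problem}

Our argument uses the fact that $n\mapsto T_i^n$ is a homomorphism, so it says nothing about non-linear iterates.

\begin{problem}
Does \eqref{E:loglog} hold when the sequences $T_i^n$ are replaced by arbitrary polynomial sequences in a nilpotent group?
\end{problem}

\subsection{Conventions and notation}
We let $\N:=\{1,2,\ldots\}$ and $[N]:=\{1,\ldots,N\}$. Logarithms are in base $2$, and $|m|$ is the sup norm of $m\in\Z^d$. A \emph{box} is a product of $d$ intervals of integers, which may be empty or infinite. The symbol $\E_{t\in F}$ denotes the average over a finite set $F$. An \emph{action} is a measure preserving action $n\mapsto T^n$ of $\Z^d$. We write $U\ll V$ when $U$ is at most a constant multiple of $V$.

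\section{Background material}

\subsection{The ergodic theorem}
We use only the following classical results of Wiener \cite{Wi}. Let $T$ be an action, $\cI$ its invariant $\sigma$-algebra, and $E\in\X$. Then $\E_{|t|\leq K}\one_E(T^tx)$ converges almost everywhere to $\E(\one_E|\cI)(x)$ as $K\to\infty$, and for every $\alpha>0$
\begin{equation}\label{E:max}
\mu\big\{x\colon \sup_{K\in\N}\E_{|t|\leq K}\one_E(T^tx)>\alpha\big\}\ll_d\frac{\mu(E)}{\alpha}.
\end{equation}

\subsection{Fluctuations}
Suppose that $|a_N|\leq K$ for $N\in\cN$, and that $N_1<N_1'<\cdots<N_H<N_H'$ lie in $\cN$. Separating the differences that exceed $\delta$ from the others gives
\begin{equation}\label{E:split}
\sum_{j=1}^H|a_{N_j'}-a_{N_j}|\leq\delta H+2K\,J_\delta(a_N\colon N\in\cN).
\end{equation}

\subsection{Correlation sequences}\label{SS:corr}
The set $\cC_s$ contains the constant $1$ and is contained in $\cC_{s+1}$. It is closed under complex conjugation and under the substitutions $m\mapsto qm+t$ with $q,t\in\Z$. Passing to product spaces shows that $\cC_s\cdot\cC_{s'}\subset\cC_{s+s'}$.

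We recall why polynomial phases are correlation sequences; much more is proved in \cite{Fr}. If $\deg P<s$, then every monomial of $P(z_1+\cdots+z_s)$ omits a variable. Hence this polynomial equals $\sum_iQ_i(z)$ with $Q_i$ independent of $z_i$. On $\Gamma=\{z\in\Z^s\colon z_1+\cdots+z_s=0\}$, put $g_i=e^{2\pi iQ_i}$, and let $v_i=e_1-e_i$, where $e_1,\ldots,e_s$ is the standard basis. Then $\prod_ig_i(z+mv_i)=e^{2\pi iP(m)}$ for all $z\in\Gamma$ and $m\in\Z$. This identity persists on the closure of the set of translates of $(g_1,\ldots,g_s)$. It remains to integrate it against any $\Gamma$-invariant probability measure on that compact space.

\section{Removing one function from an average}\label{S:key}

We first describe the argument for the averages of $f(T^nx)g(S^nx)$. Suppose that they have $H$ fluctuations at every point. Adding these up with suitable signs and integrating, we get $\int fD\,d\mu\geq\eps H$, where the function $D$ is built from $g$ and from the chosen lengths and signs. So $D$ has large $L^2$ norm.

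When this norm is expanded, a length $N$ chosen at $x$ is paired with a length $M\geq N$ chosen at another point $T^tx$. For fixed $M$ and $t$ we are left with fluctuations of the averages of
$$
g(S^nx)\,\overline{g(S^{n-t}T^tx)},
$$
and $f$ has disappeared. The requirement that $M$ be chosen at $T^tx$ does not involve $n$, so it only confines $x$ to a set. That set may have measure as small as $1/|\cN|$. To iterate the argument, we therefore need a version that works on small sets.

Here is the general setting. Fix $d,b\in\N$, an action $T$ of $\Z^d$, a function $f$ bounded by $1$, and a finite set $\cN\subset\N$. For $N\in\cN$ let $k_N\colon X\times\Z^d\to\C$ be measurable, with
\begin{equation}\label{E:kernel}
|k_N(x,m)|\leq N^{-d},\qquad k_N(x,m)=0\ \text{ for } |m|>bN.
\end{equation}
For $N\leq M$ in $\cN$ and $t\in\Z^d$, define
\begin{align*}
A_N(x)&:=\sum_{m}k_N(x,m)\,f(T^mx),\\
A_N^{M,t}(x)&:=M^d\sum_m k_N(x,m)\,\overline{k_M(T^tx,m-t)}.
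\end{align*}

\begin{proposition}\label{P:key}
There is $c=c(d,b)\in(0,1/12]$ with the following property. Let $\eps,\eta\in(0,1/2]$ and $J'\geq1$, and put
$$
\delta:=\frac{c\,\eps^2}{\log(1/\eta)}.
$$
Suppose that $\mu(E)\geq\eta$ and that $J_\eps(A_N(x)\colon N\in\cN)\geq\delta^{-2}J'$ for all $x\in E$. Then the sets
$$
E_{M,t}:=\big\{x\in E\colon J_\delta(A_N^{M,t}(x)\colon N\in\cN,\ N\leq M)>J'\big\}
$$
satisfy
$$
\Sigma:=\sum_{M\in\cN}M^{-d}\sum_{|t|\leq2bM}\mu(E_{M,t})\geq\delta\eta^2.
$$
\end{proposition}

\begin{proof}
Implied constants depend only on $d$ and $b$, and not on $c$, which is chosen at the end. Let $\lambda:=\log(1/\eta)\geq1$ and $H:=\lceil J'/\delta\rceil$. Then $1\leq J'\leq\delta H$.

\smallskip
\emph{Step 1: selecting lengths at which $E$ has a fixed density.}
Let
$$
\rho_N(x):=\sup_{K\geq N}\E_{|t|\leq2bK}\one_E(T^tx).
$$
This is non-increasing in $N$, and almost everywhere it is at least $\E(\one_E|\cI)(x)$. The set where $\E(\one_E|\cI)\leq\eta/2$ is invariant, so it meets $E$ in measure at most $\eta/2$. Hence, on a subset of $E$ of measure at least $\mu(E)/2$, all the numbers $\rho_N(x)$ lie in $(\eta/2,1]$. This range meets at most $3\lambda$ of the intervals $(2^{-i-1},2^{-i}]$.

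For such an $x$, these intervals cut $\cN$ into at most $3\lambda$ blocks of consecutive elements. At most $3\lambda$ of the pairs witnessing the fluctuations at $x$ meet two different blocks. Since $\delta\lambda\leq c\leq1/12$, some block contains at least
$$
\frac{J'}{3\lambda\delta^2}-1\geq\frac{4J'}{\delta}-1\geq H
$$
pairs. We now apply the pigeonhole principle to the index $i$ of that block. We obtain a number $\rho>\eta/2$ and a set $F\subset E$ with
\begin{equation}\label{E:F}
\mu(F)\geq\frac{\mu(E)}{6\lambda},
\end{equation}
such that each $x\in F$ has lengths $N_1<N_1'<\cdots<N_H<N_H'$ in $\cN$ with two properties:
\begin{enumerate}
\item $|A_{N_j'}(x)-A_{N_j}(x)|>\eps$ for every $j$;
\item $\rho/2<\rho_N(x)\leq\rho$ at each of these $2H$ lengths $N$.
\end{enumerate}
As $\cN$ is finite, all choices can be made measurably.

For $x\in F$, let $u_{N_j'}(x)=-u_{N_j}(x)$ be the number of modulus $1$ whose product with $A_{N_j'}(x)-A_{N_j}(x)$ is positive. In all other cases let $u_N(x)=0$. Then
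\begin{equation}\label{E:u}
\sum_{N\in\cN}|u_N|=2H\,\one_F,\qquad \sum_{N\in\cN}u_NA_N\geq\eps H\,\one_F.
\end{equation}

\smallskip
\emph{Step 2: a lower bound.}
Define
$$
D_N(y):=\sum_m u_N(T^{-m}y)\,k_N(T^{-m}y,m),\qquad D:=\sum_{N\in\cN}D_N.
$$
Since $T$ preserves $\mu$, \eqref{E:u} gives $\int fD\,d\mu\geq\eps H\mu(F)$.

If $D(y)\neq0$, then $y=T^mx$ for some $x,m,N$ with $u_N(x)\neq0$ and $|m|\leq bN$. By (2) there is $K\geq N$ with $\E_{|t|\leq2bK}\one_E(T^tx)>\rho/2$. It follows that
$$
\E_{|t|\leq4bK}\one_E(T^ty)>2^{-d-1}\rho.
$$
By \eqref{E:max} and \eqref{E:F}, we conclude that $\mu\{D\neq0\}\ll\lambda\mu(F)/\rho$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{E:lower}
\norm{D}_2^2\geq\frac{(\eps H\mu(F))^2}{\mu\{D\neq0\}}\gg\frac{\eps^2}{\lambda}H^2\rho\,\mu(F)=c^{-1}\delta H^2\rho\,\mu(F).
\end{equation}

\smallskip
\emph{Step 3: an upper bound.}
The terms $\langle D_M,D_M\rangle$ are non-negative, so
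$$
\norm{D}_2^2\leq2\,\Re\sum_{M\in\cN}\ \sum_{N\in\cN,\,N\leq M}\langle D_N,D_M\rangle.
$$
Write $D_N$ as a sum over $m$ and $D_M$ as a sum over $m'$, and substitute $x=T^{-m}y$ and $t=m-m'$. For $N\leq M$ this yields
$$
\langle D_N,D_M\rangle=M^{-d}\sum_{|t|\leq2bM}\int u_N(x)\,\overline{u_M(T^tx)}\,A_N^{M,t}(x)\,d\mu(x).
$$
Therefore
\begin{equation}\label{E:expand}
\norm{D}_2^2\leq2\sum_{M\in\cN}M^{-d}\sum_{|t|\leq2bM}\int_F|u_M(T^tx)|\,W_{M,t}(x)\,d\mu(x),
\end{equation}
where
$$
W_{M,t}(x):=\Big|\sum_{N\in\cN,\,N\leq M}u_N(x)A_N^{M,t}(x)\Big|.
$$

By \eqref{E:kernel} we have $|A_N^{M,t}|\leq(3b)^d$, so $W_{M,t}\ll H$ everywhere. The restriction $N\leq M$ separates at most one of the pairs chosen at $x$. Thus \eqref{E:split} gives
$$
W_{M,t}(x)\ll1+\delta H+J'\ll\delta H\qquad\text{for } x\in F\setminus E_{M,t}.
$$
Next, we substitute $x'=T^tx$ and use $F\subset E$, property (2), and \eqref{E:u}, to get
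$$
\sum_{M\in\cN}M^{-d}\sum_{|t|\leq2bM}\int_F|u_M(T^tx)|\,d\mu(x)
\ll\sum_{M\in\cN}\int|u_M|\,\rho_M\,d\mu\leq2H\rho\,\mu(F).
$$
Inserting these bounds in \eqref{E:expand}, and using $|u_M|\leq1$ on the sets $E_{M,t}$, we find
\begin{equation}\label{E:upper}
\norm{D}_2^2\ll\delta H^2\rho\,\mu(F)+H\,\Sigma.
\end{equation}

If $c$ is small enough in terms of $d$ and $b$, then \eqref{E:lower} and \eqref{E:upper} force $\Sigma\geq\delta H\rho\,\mu(F)$. Since $\delta H\geq1$, this is at least $\eta^2/(12\lambda)\geq\delta\eta^2$.
\end{proof}

\section{Fluctuations of diagonal averages}\label{S:diag}

\subsection{Reducing a family of actions}
Let $\cT$ be a finite set of actions of $\Z^d$ on $X$, let $T\in\cT$, and let $t\in\Z^d$. For an action $S$, write $\gamma S$ for the action $n\mapsto T^{-t}S^nT^t$. The \emph{reduction of $\cT$ at $T$ with parameter $t$} is the set
$$
\cT_{T,t}:=\big\{S,\ \gamma S\colon S\in\cT\setminus\{T\}\big\}.
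$$
We say that the empty set has \emph{depth} $0$. A set $\cT$ has depth at most $\Delta+1$ if it is empty, or if there is $T\in\cT$ such that $\cT_{T,t}$ has depth at most $\Delta$ for every $t$. For instance, a set of $\ell$ commuting actions has depth at most $\ell$.

\begin{lemma}\label{L:depth}
Suppose that $|\cT|\leq\ell$ and that the actions in $\cT$ take values in a nilpotent group $G$ of step at most $s$. Then the depth of $\cT$ is bounded in terms of $\ell$ and $s$.
\end{lemma}

\begin{proof}
Let $G=G_1\supset G_2\supset\cdots\supset G_{s+1}=\{\mathrm{id}\}$ be the lower central series. Call two homomorphisms $\Z^d\to G$ \emph{$j$-equivalent} if they agree modulo $G_j$. We prove the following claim by downward induction on $j$.

\smallskip
\emph{Let $\cK$ be a $j$-equivalence class. Any family of at most $\ell$ homomorphisms can be made disjoint from $\cK$ by successive reductions at elements of $\cK$. The element used at each step may depend on the earlier parameters, but the number of steps is bounded in terms of $\ell,s,j$, whatever the parameters are.}

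\smallskip
For $j=1$ there is only one class, and the claim is the lemma.

Let $T\in\cK$ and $t\in\Z^d$. The map $\gamma$ permutes the homomorphisms, permutes the $j$-equivalence classes, and fixes $T$. So it preserves both $\cK$ and its complement. For $j=s+1$ we have $\cK=\{T\}$, and hence at most one reduction is needed.

Now let $j\leq s$. If $S\in\cK$, then $S^n=T^ng_n$ with $g_n\in G_j$, and
$$
(\gamma S)^n=T^n\,T^{-t}g_nT^t\equiv T^ng_n=S^n\pmod{G_{j+1}}.
$$
Thus $\gamma$ preserves each $(j+1)$-class contained in $\cK$. Consequently, a family that misses one of these classes still misses it after any reduction at an element of $\cK$. The initial family meets at most $\ell$ of these classes, and we empty them one after another using the claim for $j+1$. Each reduction at most doubles the size of the family, so the total number of steps is bounded.
\end{proof}

\subsection{The main estimate}
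We include a box in the averages so that the induction produces no boundary terms.

\begin{proposition}\label{P:depth}
For $d\in\N$ and $\Delta\geq0$ there is $C=C(d,\Delta)\geq1$ with the following property. Let $\cT$ be a finite set of actions of $\Z^d$ of depth at most $\Delta$, let the functions $f_S$, $S\in\cT$, be bounded by $1$, and let $R$ be a box. Put
$$
A_N(x):=N^{-d}\sum_{n\in[N]^d\cap R}\ \prod_{S\in\cT}f_S(S^nx).
$$
Then for every finite non-empty $\cN\subset\N$ and all $\eps,\eta\in(0,1/2]$,
$$
\mu\big\{x\colon J_\eps(A_N(x)\colon N\in\cN)>\Lambda^C\big\}\leq\eta,\qquad\text{where }\ \Lambda:=\frac1\eps\log\frac{|\cN|}{\eta}.
$$
\end{proposition}

\begin{proof}
We use induction on $\Delta$. Since $\Lambda\geq2$, constant factors can be absorbed by increasing $C$.

If $\cT$ is empty, then $A_N$ is a product of $d$ sequences of the form $|I\cap[N]|/N$, with $I$ an interval. Each of these takes values in $[0,1]$ and is first non-decreasing and then non-increasing. So $(A_N)$ has total variation at most $2d$, and $J_\eps\leq2d/\eps$.

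Otherwise, choose $T\in\cT$ such that every $\cT_{T,t}$ has depth at most $\Delta-1$. We are in the setting of Section~\ref{S:key}, with $b=1$, $f=f_T$, and
$$
k_N(x,m):=N^{-d}\,\one_{[N]^d\cap R}(m)\prod_{S\neq T}f_S(S^mx).
$$
Since $S^{m-t}T^t=S^{-t}T^t(\gamma S)^m$, we have
$$
A_N^{M,t}(x)=N^{-d}\sum_{m\in[N]^d\cap R'}\ \prod_{S\neq T}f_S(S^mx)\cdot\big(\overline{f_S}\circ S^{-t}T^t\big)\big((\gamma S)^mx\big),
$$
where $R':=R\cap\big(t+([M]^d\cap R)\big)$ is a box. After multiplying together functions attached to the same action, we see that for fixed $M$ and $t$ these are averages of the stated form for the family $\cT_{T,t}$.

Let $\delta$ be as in Proposition~\ref{P:key}, and put
$$
\eta':=\frac{\delta\eta^2}{6^d|\cN|},\qquad J':=\Big(\frac1\delta\log\frac{|\cN|}{\eta'}\Big)^{C(d,\Delta-1)}.
$$
Let $E$ be the set where $J_\eps(A_N(x)\colon N\in\cN)\geq\delta^{-2}J'$. By the induction hypothesis, $\mu(E_{M,t})\leq\eta'$ for all $M$ and $t$. Hence
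\begin{equation}\label{E:union}
\Sigma\leq5^d\,|\cN|\,\eta'<\delta\eta^2,
\end{equation}
and Proposition~\ref{P:key} shows that $\mu(E)<\eta$. Finally, $\delta^{-1}\ll_d\Lambda^2$ and $\log(|\cN|/\eta')\ll_d\Lambda$. So $\delta^{-2}J'\leq\Lambda^C$ for a suitable $C=C(d,\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nil}]
If some of the $T_i$ coincide, we multiply the corresponding functions. Then \eqref{E:niltail} follows from Lemma~\ref{L:depth} and Proposition~\ref{P:depth}, with $d=1$ and $R=\Z$.

To prove \eqref{E:loglog}, fix $\eps\in(0,1/2]$ and let $\theta:=1+\eps/8$. For $\theta^j\leq n<\theta^{j+1}$, put $n^*:=\lceil\theta^j\rceil$. Then $n^*\leq n\leq\theta n^*$, and so $|A_n-A_{n^*}|\leq\eps/4$ everywhere. The set $\cN_k:=\{n^*\colon n\leq2^{2^k}\}$ has $O_\eps(2^k)$ elements. Rounding the pairs that witness fluctuations, and keeping every second pair, we get
$$
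J_\eps\big(A_n(x)\colon n\leq2^{2^k}\big)\leq2\,J_{\eps/2}(A_n(x)\colon n\in\cN_k).
$$
Apply \eqref{E:niltail} with $\eta=2^{-k}$. By the Borel--Cantelli lemma, for almost every $x$ the right hand side is $O_\eps(k^C)$ for all large $k$. Taking $k=\lceil\log\log N\rceil$ gives \eqref{E:loglog} for this $\eps$. It remains to let $\eps$ run through a sequence tending to $0$.
\end{proof}

\section{Fluctuations of cubic averages}

For pairwise independent forms, the factor that comes from the point $T^tx$ is a correlation sequence, up to a constant and a cutoff. If the induction hypothesis is uniform over such sequences, then a single exceptional set serves for all $M$ and $t$. The union bound \eqref{E:union} is then not needed.

\subsection{Two lemmas on correlation sequences}
The first lemma starts the induction.

\begin{lemma}\label{L:det}
Let $\psi_1,\ldots,\psi_\ell\colon\Z^d\to\Z$ be linear forms, $w_1,\ldots,w_\ell\in\cC_s$, and $R$ a box. Put
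$$
a_N:=N^{-d}\sum_{n\in[N]^d\cap R}\ \prod_{i=1}^\ell w_i(\psi_i(n)).
$$
Then $J_\eps(a_N\colon N\in\N)\leq\eps^{-C}$ for $\eps\in(0,1/2]$, where $C$ depends only on $d,\ell,s$.
\end{lemma}

\begin{proof}
Let $(Z,\nu)$ be the product of the spaces that define the $w_i$. Then $a_N=\int A_N\,d\nu$, where $A_N$ is as in Proposition~\ref{P:depth} for a family of at most $\ell s$ commuting actions. Put $C_0:=C(d,\ell s)$.

Suppose that $H\geq1$ pairs $(N_j,N_j')$ witness $\eps$-fluctuations of $(a_N)$, and let $\cN$ consist of their $2H$ endpoints. We apply Proposition~\ref{P:depth} with $\eps/2$ in place of $\eps$ and with $\eta=\eps/8$. The sum $\sum_j|A_{N_j'}-A_{N_j}|$ is at most $2H$ on the exceptional set, and elsewhere we bound it by \eqref{E:split}. Integrating, we get
$$
\eps H\leq\frac{\eps H}4+\frac{\eps H}2+2\Big(\frac2\eps\log\frac{16H}{\eps}\Big)^{C_0}.
$$
Hence $H\ll_{C_0}\eps^{-C_0-1}(H/\eps)^{1/2}$, and therefore $H\ll_{C_0}\eps^{-2C_0-3}$.
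\end{proof}

The second lemma is the only place where the independence of the forms is used.

\begin{lemma}\label{L:dual}
Let $\psi\colon\Z^d\to\Z$ be a surjective linear form, let $\theta_1,\ldots,\theta_r$ be integer linear forms, each linearly independent of $\psi$, and let $b\in\N$. There is $K\geq1$ with the following property.

For every $M\in\N$, every box $R\subset[M]^d$, and all sequences $a_1,\ldots,a_r$ bounded by $1$, there are $w\in\cC_{r+d+1}$ and an interval $I$ such that
\begin{equation}\label{E:dual}
M^{1-d}\sum_{n\in R,\ \psi(n)=m}\ \prod_{i=1}^ra_i(\theta_i(n))=K\,\one_I(m)\,w(m)\qquad\text{for } |m|\leq3bM.
\end{equation}
Moreover, $I=\Z$ unless $\psi$ or $-\psi$ is a coordinate form.
\end{lemma}

\begin{proof}
Write $R=I_1\times\cdots\times I_d$. We add to the list of the $\theta_i$ every coordinate form $n_k$ that is not proportional to $\psi$, together with the sequence $\one_{I_k}$. If $\psi=\pm n_k$ for some $k$, let $I:=\pm I_k$; otherwise let $I:=\Z$. Extend all the sequences to $\Q$ by zero, and put $g_i:=a_i\circ\theta_i$ on $\Q^d$.

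Choose $e\in\Z^d$ with $\psi(e)=1$. By linear independence, there are $v_i\in\Q^d$ with $\psi(v_i)=0$ and $\theta_i(v_i)=\theta_i(e)$. Let $\Gamma\cong\Z^{d-1}$ be the group generated by the $v_i$ and by $\Z^d\cap\ker\psi$. Then the sum in \eqref{E:dual} equals
$$
\one_I(m)\sum_{z\in\Gamma}\prod_ig_i(z+me)=\one_I(m)\sum_{z\in\Gamma}\prod_ig_i(z+mv_i),
$$
where the products run over the enlarged list. Indeed, the added factors and $\one_I(m)$ together impose exactly the condition that $z+me$ be an integer point of $R$.

For $m\in I$ with $|m|\leq3bM$, all non-zero terms have $z$ in a fixed set $Z\subset\Gamma$ of vectors of length $O(M)$. Identify $\Gamma$ with $\Z^{d-1}$. There is $p\in\N$, depending only on the forms and on $b$, such that the cube $[-pM,pM)^{d-1}$ contains $Z$ and all the sets $Z+mv_i$ with $|m|\leq3bM$. We identify this cube with the group $(\Z/2pM\Z)^{d-1}$, regard $\one_Z$ and the $g_i$ as functions on that group, and define
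$$
w(m):=\E_{z\in(\Z/2pM\Z)^{d-1}}\one_Z(z)\prod_ig_i(z+mv_i).
$$
Then $w\in\cC_{r+d+1}$, and \eqref{E:dual} holds with $K=(2p)^{d-1}$.
\end{proof}

\subsection{Proofs of the main results for cubic averages}

\begin{proof}[Proof of Theorem~\ref{T:cubic}]
Replacing each $T_i$ by a power and each $w_i$ by a dilate, we may assume that all the forms are surjective. It suffices to prove the estimate with $N$ restricted to $\cN=[N_0]$ and with $C$ independent of $N_0$.

For $0\leq j\leq\ell$, a box $R$, and a tuple of weights $w$, let
$$
B_N^{j,R,w}(x):=N^{-d}\sum_{n\in[N]^d\cap R}\ \prod_{i=1}^\ell w_i(\psi_i(n))\prod_{i=1}^jf_i(T_i^{\psi_i(n)}x),
$$
and
$$
\cJ_\eps^{j,s}(x):=\sup_{R,\ w\in\cC_s^\ell}J_\eps(B_N^{j,R,w}(x)\colon N\in\cN).
$$
Only finitely many values of the weights are involved, and fluctuations are defined by strict inequalities. So the supremum may be taken over a fixed countable set of pairs $(R,w)$. Being a supremum of bounded integers, it is attained by a measurable choice $x\mapsto(R_x,w_x)$.

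We show by induction on $j$ that for every $s$ there is $C_{j,s}$, depending also on the forms but on nothing else, such that
\begin{equation}\label{E:ind}
\mu\Big\{\cJ_\eps^{j,s}>\Big(\frac1\eps\log\frac1\eta\Big)^{C_{j,s}}\Big\}\leq\eta\qquad\text{for all }\eps,\eta\in(0,1/2].
\end{equation}
The case $j=0$ follows from Lemma~\ref{L:det}, and the case $j=\ell$ gives the theorem.

Let $j\geq1$, and let $b$ be the sum of the absolute values of the coefficients of $\psi_j$. With $(R_x,w_x)$ attaining $\cJ_\eps^{j,s}(x)$, put
$$
a_{x,i}(m):=\begin{cases}w_{x,i}(m)\,f_i(T_i^mx)&\text{if } i<j,\\ w_{x,i}(m)&\text{if } i>j,\end{cases}
$$
and
$$
k_N(x,m):=w_{x,j}(m)\,N^{-d}\sum_{n\in[N]^d\cap R_x,\ \psi_j(n)=m}\ \prod_{i\neq j}a_{x,i}(\psi_i(n)).
$$
A level set of $\psi_j$ meets $[N]^d$ in at most $N^{d-1}$ points. So $|k_N|\leq1/N$, and $k_N(x,m)=0$ for $|m|>bN$. We are thus in the one-dimensional case of Section~\ref{S:key}, with $T=T_j$, $f=f_j$, and $A_N(x)=B_N^{j,R_x,w_x}(x)$.

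Fix $x\in X$, $M\in\cN$, and $|t|\leq2bM$. By Lemma~\ref{L:dual} and the closure properties in Section~\ref{SS:corr}, there are an interval $I$ and a sequence $v\in\cC_{s+\ell+d}$ such that
$$
M\,\overline{k_M(T_j^tx,m-t)}=K\,\one_I(m)\,v(m)\qquad\text{for } |m|\leq bM.
$$
Here $K$ depends only on the forms, and $R':=R_x\cap\psi_j^{-1}(I)$ is a box. Let $w'$ be the tuple obtained from $w_x$ by multiplying its $j$-th entry by $v$. Its entries lie in $\cC_{s'}$, where $s':=2s+\ell+d$. For all $N\leq M$ we have
$$
A_N^{M,t}(x)=K\,B_N^{j-1,R',w'}(x).
$$
Consequently
\begin{equation}\label{E:uniform}
J_\delta(A_N^{M,t}(x)\colon N\in\cN,\ N\leq M)\leq\cJ^{j-1,s'}_{\delta/K}(x)
\end{equation}
for every $\delta>0$. The right hand side does not depend on $M$ or $t$.

Now let
$$
\delta:=\frac{c(1,b)\,\eps^2}{\log(2/\eta)},\qquad J':=\Big(\frac K\delta\log\frac2\eta\Big)^{C_{j-1,s'}}.
$$
By the induction hypothesis, the set $E':=\{\cJ^{j-1,s'}_{\delta/K}>J'\}$ has measure at most $\eta/2$. Let
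$$
E:=\{\cJ_\eps^{j,s}\geq\delta^{-2}J'\}\setminus E'.
$$
By \eqref{E:uniform}, all the sets $E_{M,t}$ are empty. Proposition~\ref{P:key}, used with $\eta/2$ in place of $\eta$, then gives $\mu(E)<\eta/2$. Hence $\cJ_\eps^{j,s}<\delta^{-2}J'$ outside a set of measure at most $\eta$. Since $\delta^{-2}J'$ is at most a fixed power of $\eps^{-1}\log(1/\eta)$, this proves \eqref{E:ind}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:var}]
Let $\cJ_\eps(x)$ denote the supremum that appears in Theorem~\ref{T:cubic}. The tail bound gives $\norm{\cJ_\eps}_p\ll_{C,p}\eps^{-C}$ for every finite $p$. Along any increasing sequence of lengths, the increments of $B_N^w(x)$ have modulus at most $2$, and at most $2\cJ_\eps(x)$ of them have modulus greater than $\eps$. Grouping the increments by size, we get
$$
\sup_{w\in\cC_s^\ell}V^r(B_N^w(x))^r\ll_r\sum_{i\geq1}2^{-ir}\cJ_{2^{-i}}(x).
$$
For $r>C$ this series converges in every $L^p(\mu)$ with $p<\infty$, with a bound independent of the system and of the functions. A sequence of finite $r$-variation converges, which gives the last assertion.
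\end{proof}

\end{document}
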